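\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\blacksquare$\\}
\newcommand{\eproofstate}{\hfill $\blacksquare$}
\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\scrx}{{\mathcal X}}
\newcommand{\sm}{\setminus}

\title{The weak saturation number of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(G,K_s)$ is the least number of edges from which $G$ can be recovered by repeatedly adding an edge of $G$ which completes a copy of $K_s$. Kor\'andi and Sudakov showed that a dense random graph $G(n,p)$ has the same weak saturation number as $K_n$, and asked how small $p$ can be for this to hold. For $s=3$ the threshold is known to be $n^{-1/3-o(1)}$. We determine what happens below it: for all $p\geq n^{-1/2}$, $\wsat(G(n,p),K_3)$ equals $n+p^{-3}$ to within a factor $O(\log n)$. This also locates the threshold to within a factor $O(\log^{1/3}n)$. For $s\geq 4$ we show that the threshold lies between $n^{-1/(s-1)}$ and $(\log n/n)^{1/s}$, up to constants.
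\end{abstract}

\section{Introduction}

A spanning subgraph $H$ of a graph $G$ is {\em weakly $K_s$-saturated in $G$} if the remaining edges of $G$ can be added to $H$ one at a time so that each of them completes a new copy of $K_s$. The least number of edges in such a subgraph is denoted by $\wsat(G,K_s)$. The notion is due to Bollob\'as \cite{B}. Writing $s=d+2$, we have $\wsat(K_n,K_s)=dn-\binom{d+1}{2}$. Kalai \cite{K} gave a proof of this formula by showing that a weakly $K_s$-saturated subgraph of $K_n$ is rigid in ${\mathbb R}^d$. We refer to Dubin and Peled \cite{DP} for the other proofs and for the structure of the extremal graphs.

Kor\'andi and Sudakov \cite{KS} proved that, for constant $p$, the equality
\begin{equation}\label{stable}
\wsat(G(n,p),K_s)=\wsat(K_n,K_s)
\end{equation}
holds {\em whp}, i.e.\ with probability tending to one as $n\to\infty$. They asked for the range of $p$ in which it remains true. Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite{BMTZ} showed that (\ref{stable}) has a threshold, which lies between $n^{-2/(s+1)}$ and $n^{-1/(2s-3)}$ up to logarithmic factors. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii \cite{CPSTZ} showed that the threshold is $n^{-1/3-o(1)}$ when $s=3$. Their lower bound uses the fundamental group of the clique complex to exclude a weakly $K_3$-saturated spanning tree. They also found the threshold up to a constant factor for trees of diameter at most $n^c$, for some $c>0$.

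This leaves the problem of how many edges are needed when a tree is not enough. For $p\leq n^{-1/2}$, an edge lies in no triangle with probability bounded away from zero, so the problem concerns $n^{-1/2}\ll p\ll n^{-1/3}$. We know of no earlier superlinear lower bound in this range once every edge lies in many triangles. Our main result, Theorem \ref{triangles}, solves the problem up to a logarithmic factor. In particular it gives
$$\wsat(G(n,n^{-\alpha}),K_3)=n^{\max\{1,3\alpha\}+o(1)}\qquad\mbox{whp, for all }0\leq\alpha\leq 1/2.$$
It also shows that the threshold for $s=3$ is $\Omega((n\log n)^{-1/3})$, with no restriction on the trees. For $s\geq4$, Theorem \ref{cliques} improves the exponents $2/(s+1)$ and $1/(2s-3)$ of \cite{BMTZ} to $1/(s-1)$ and $1/s$. We do not close this last gap, and we do not remove the logarithm when $s=3$.

The main proof has a loose resemblance to work of Guler and Jackson \cite{GJ}, who extended a theorem of Cheng and Sitharam \cite{CS} on the rank of the rigidity matroid. They take a smallest counterexample, cover it by sets generated by a sparse subgraph, and count the overlaps, or {\em hinges}, of the cover to show that there are too few of them. We use none of their lemmas, and work with a different cover, formed by the neighbourhoods in a partly saturated graph. We stop the saturation process as soon as this cover has many hinges of large multiplicity. We then show that their total multiplicity is at most a fraction of itself plus $O(|E(H)|\log n)$.

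\section{Covers and hinges}

Let $\Gamma$ be a spanning subgraph of a graph $G=(V,E)$. For $z\in V$ put $X_z=N_\Gamma(z)$, and let $\scrx=(X_z)_{z\in V}$. An edge completes a triangle with $\Gamma$ if and only if both its ends lie in some $X_z$, so $\scrx$ covers all the edges which can be added to $\Gamma$ next. As in \cite{GJ}, we write $d_\scrx(v)$ for the number of members of $\scrx$ which contain a vertex $v$, and call $v$ a {\em hinge} if $d_\scrx(v)\geq2$. Note that $d_\scrx(v)=|X_v|$ is the degree of $v$ in $\Gamma$. For $B\subseteq V$ and $t\geq0$, let $x_G(B,t)$ be the sum of $|N_G(z)\cap B|$ over those $z\in B$ for which $|N_G(z)\cap B|>t$.

\begin{lemma}\label{hinge}
Suppose that $G$ has maximum degree at most $\Delta$, that $B\subseteq V$, and that $d_\scrx(v)\leq D$ for all $v\in V\sm B$. Put $a=\sum_{v\in B}d_\scrx(v)$. Let $q$ be the number of pairs of vertices which meet $B$ and lie in a member of $\scrx$. Then, for all $t\geq0$,
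$$q\leq (D+t)\,a+\Delta\, x_G(B,t).$$
\end{lemma}
\bproof We have $q\leq\sum_{z\in V}|X_z\cap B|\,|X_z|$. Counting incidences between $B$ and $\scrx$ in two ways gives
$$\sum_{z\in V}|X_z\cap B|=a=\sum_{z\in B}|X_z|.$$
By the first equality, the vertices $z\notin B$ contribute at most $Da$ to the bound on $q$. By the second, the vertices $z\in B$ with $|N_G(z)\cap B|\leq t$ contribute at most $ta$. Each remaining vertex $z$ contributes at most $\Delta|N_G(z)\cap B|$.
\eproof

For larger cliques we work inside neighbourhoods. Given $Y\subseteq V$, let $N(Y)$ be the set of common neighbours of $Y$ in $G$, so that $N(\emptyset)=V$. Connected graphs are understood to be non-empty. A set $R$ of vertices of a graph $J$ is {\em $j$-closed in $J$} if it contains every vertex of $J$ which is adjacent to all vertices of some copy of $K_j$ in $J[R]$.

\begin{lemma}\label{necessary}
Let $H$ be weakly $K_{d+2}$-saturated in $G$, let $v\in V$, and let $R\supseteq N_H(v)$ be $d$-closed in $G[N_G(v)]$. Then $R=N_G(v)$.
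\end{lemma}
\bproof Otherwise, consider the first edge $vw$ with $w\notin R$ to be added. The other $d$ vertices of the clique which it completes form a copy of $K_d$ in $G[R]$, and all are adjacent to $w$. Hence $w\in R$, a contradiction.
\eproof

\begin{lemma}\label{spread}
Let $j\geq1$ and let $J$ be a graph in which the common neighbours of each clique with at most $j-1$ vertices, including the empty clique, induce a connected graph. If $R$ is $j$-closed in $J$ and $J[R]$ contains $K_j$, then $R=V(J)$.
\end{lemma}
\bproof We use induction on $j$. The case $j=1$ holds because $J$ is connected. Suppose $j\geq2$ and let $R'$ be the set of vertices which lie in a copy of $K_j$ in $J[R]$. Choose $x\in R'$. The graph $J[N_J(x)]$ and the set $R\cap N_J(x)$ satisfy the hypotheses for $j-1$, so $N_J(x)\subseteq R$. Every clique of $J$ with fewer than $j$ vertices has a common neighbour, so each edge $xy$ extends to a copy of $K_j$. This copy lies in $N_J(x)+x\subseteq R$. Thus $N_J(x)\subseteq R'$. Since $R'\neq\emptyset$ and $J$ is connected, $R'=V(J)$.
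\eproof

Hypotheses like those of the next result were used by Kahle \cite{Ka} to study the connectivity of clique complexes. The construction starts, as in \cite{KS,BMTZ}, from a copy of $K_d$ and its common neighbours. We then release the vertices of this clique one at a time.

\begin{theorem}\label{sufficient}
Let $d\geq1$ and let $G=(V,E)$ be a graph. Suppose that $N(Y)\neq\emptyset$ whenever $|Y|\leq d+2$, and that $G[N(Y)]$ is connected whenever $|Y|\leq d+1$. Then $\wsat(G,K_{d+2})\leq d|V|-\binom{d+1}{2}$.
\end{theorem}
\bproof Choose a clique $S=\{s_1,\ldots,s_d\}$ greedily. For $0\leq i\leq d$ put $S_i=\{s_1,\ldots,s_i\}$ and $U_i=N(S_i)\cup S$. We show by downward induction on $i$ that $G[U_i]$ has a weakly $K_{d+2}$-saturated subgraph $H_i$ with $d|U_i|-\binom{d+1}{2}$ edges. This suffices since $U_0=V$. For $H_d$ we take all edges of $G[U_d]$ which meet $S$.

Suppose that $i<d$ and that $H_{i+1}$ has been found. Put $j=d-i$. For each $v\in U_i\sm U_{i+1}$ let $A_v=N(S_{i+1}+v)$, and choose a copy $T_v$ of $K_j$ in $G[A_v]$ greedily. Form $H_i$ from $H_{i+1}$ by joining each such $v$ to the $d$ vertices of $S_i\cup T_v$. Then $H_i$ has the required number of edges.

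To saturate $H_i$, we first add all edges of $G[U_{i+1}]$. Next, for each $v\in U_i\sm U_{i+1}$, we add edges from $v$ to $A_v$ for as long as possible. The set of vertices of $A_v$ which are then joined to $v$ contains $T_v$. It is $j$-closed in $G[A_v]$: if $v$ is joined to a copy $T$ of $K_j$ in $G[A_v]$ and $w\in A_v\cap N(T)$, then $vw$ completes the clique $S_i\cup T\cup\{v,w\}$. Since $|S_{i+1}+v|+(j-1)=d+1$, Lemma \ref{spread} applies to $G[A_v]$. Hence $v$ is now joined to all of $A_v$.

Finally, let $uv$ be an edge of $G[U_i]$ which is still missing. All edges of $G[U_i]$ which meet $S_i$ are present, so $u,v\in N(S_i)$. Since $(i+3)+(j-1)=d+2$, we can greedily choose a copy $T$ of $K_j$ in $N(S_{i+1}\cup\{u,v\})$. The edges from $u$ and $v$ to $T$ are present, so $uv$ completes the clique $S_i\cup T\cup\{u,v\}$.
\eproof

\section{Main results}

Throughout this section $G=G(n,p)$ has vertex set $V=\{1,\ldots,n\}$, logarithms are natural, and $n$ is assumed to be large.

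For any graph $H$ on $V$ we define the {\em process from $H$} as follows. Start with $\Gamma=H$. At each step take the lexicographically first pair $xy$ which is not an edge of $\Gamma$, has not yet been tested, and has a common neighbour in $\Gamma$. {\em Test} whether $xy$ is an edge of $G$, and add it to $\Gamma$ if it is. In this case the test {\em succeeds}. Stop when there is no such pair. If $H$ is weakly $K_3$-saturated in $G$, then the process ends with $\Gamma=G$.

\begin{lemma}\label{random}
Let $p\geq n^{-1/2}$ and let $b,m$ be integers with $1\leq b\leq\min\{m,n\}$. Then the following hold whp.\\[1mm]
(a) $G$ is connected and all its degrees lie between $np/2$ and $2np$.\\[1mm]
(b) $x_G(B,16bp)\leq 6b\log n$ for all $B\subseteq V$ with $|B|=b$.\\[1mm]
(c) Let $H$ be any graph on $V$ with at most $m$ edges and let $B\subseteq V$ with $|B|=b$. At every stage of the process from $H$, if $q$ pairs meeting $B$ have been tested, then at most $2pq+4m\log n$ of these tests have succeeded.
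\end{lemma}
\bproof Part (a) is standard.

For (b), fix $\emptyset\neq K\subseteq B$. The number $e_K$ of edges of $G[B]$ which meet $K$ is binomial with mean at most $bp|K|$. For $y=\max\{8bp|K|,\,3b\log n\}$, Chernoff's bound gives
$$\Pr(e_K\geq y)\leq (e/8)^y\leq e^{-y}\leq n^{-3b}.$$
There are at most $(2n)^b$ pairs $(B,K)$, so whp $e_K<y$ for all of them. Now let $K$ be the set of vertices of $B$ with more than $16bp$ neighbours in $B$. We may assume that $K\neq\emptyset$. Then
$$8bp|K|<x_G(B,16bp)/2\leq e_K<y.$$
Thus $y=3b\log n$, and (b) follows.

For (c), fix $H$ and $B$. No pair is tested twice, and the choice of the next pair depends only on $H$ and on the results of the earlier tests. Hence each test succeeds with probability $p$, conditionally on the past. Let $\sigma$ be the number of successes among the $q$ tests made so far on pairs meeting $B$. Since $1+p(e-1)\leq e^{2p}$, the quantity $e^{\sigma-2pq}$ is a non-negative supermartingale with initial value one. By the maximal inequality, the probability that it ever exceeds $n^{4m}$ is at most $n^{-4m}$. There are at most $n^{2m}n^b\leq n^{3m}$ choices for $(H,B)$, so (c) holds whp.
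\eproof

\begin{theorem}\label{triangles}
Let $n^{-1/2}\leq p\leq1$ and $G=G(n,p)$. Then:\\[1mm]
(a) whp $\wsat(G,K_3)\geq n-1$ and $\wsat(G,K_3)>10^{-7}p^{-3}/\log n$;\\[1mm]
(b) the expected value of $\wsat(G,K_3)$ is at most $n+220\,p^{-3}$.
\end{theorem}
\bproof We first prove (a). Completing a triangle does not change the components of a graph, so $\wsat(G,K_3)\geq n-1$ whenever $G$ is connected. Put
$$\theta=1/300,\qquad m=\lfloor10^{-7}p^{-3}/\log n\rfloor,\qquad b=\lceil\theta p^{-2}\rceil.$$
We must show that $\wsat(G,K_3)>m$, so we may assume that $m\geq n-1$. Then $p\leq n^{-1/3}$, and hence $\theta/p\geq1$ and $b\leq2\theta p^{-2}\leq 2\theta n\leq m$. We may therefore assume that $G$ has the three properties in Lemma \ref{random}.

Suppose, for a contradiction, that $H$ is weakly $K_3$-saturated in $G$ and has at most $m$ edges. Run the process from $H$, and call a vertex {\em heavy} when its degree in the current graph is at least $\theta/p$. At the start there are at most $2mp/\theta<b$ heavy vertices. At the end all vertices are heavy, since $np/2\geq1/(2p)$.

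Let $\Gamma$ be the first graph in the process with at least $b$ heavy vertices, and let $\scrx$ be its family of neighbourhoods. Choose a set $B$ of $b$ heavy vertices which includes all those that were heavy before the last edge was added. Then $d_\scrx(v)\leq\theta/p+1\leq2\theta/p$ for all $v\notin B$. The total multiplicity $a=\sum_{v\in B}d_\scrx(v)$ of the hinges in $B$ satisfies
\begin{equation}\label{lower}
a\geq b\theta/p\geq\theta^2p^{-3}.
\end{equation}

\begin{claim}\label{c1}
$a\leq24\,m\log n$.
\end{claim}
\bproof Let $q$ be the number of pairs meeting $B$ which have been tested when $\Gamma$ is reached. Each of them lies in a member of $\scrx$. We apply Lemma \ref{hinge} with $D=2\theta/p$, $t=16bp$ and $\Delta=2np$. By Lemma \ref{random}(b) and the inequality $bp^2\leq2\theta$,
$$2pq\leq(4\theta+32bp^2)\,a+24np^2b\log n\leq68\theta a+48\theta n\log n\leq \frac a4+m\log n.$$
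At least $a/2$ edges of $\Gamma$ meet $B$. Each of them belongs to $H$ or comes from a successful test. Hence Lemma \ref{random}(c) gives
$$\frac a2\leq m+2pq+4m\log n\leq \frac a4+6m\log n,$$
and the claim follows.
\eproof

Claim \ref{c1} and (\ref{lower}) give $m\geq\theta^2p^{-3}/(24\log n)$. This contradicts the definition of $m$, since $\theta^2/24>10^{-7}$.

We next prove (b), by the usual vertex-by-vertex construction. For each $v\in V$ let $L_v$ be the subgraph of $G$ induced by the neighbours of $v$ in $\{1,\ldots,v-1\}$. Form $H$ by joining each $v$ to one vertex in each component of $L_v$. Once all edges of $G$ on $\{1,\ldots,v-1\}$ are present, the edges from $v$ to $L_v$ can be added along a spanning forest of $L_v$. Thus $H$ is weakly $K_3$-saturated in $G$.

Given that it has $M$ vertices, $L_v$ is distributed as $G(M,p)$. Put $x=Mp$. For $1\leq k\leq M/2$, its expected number of components with $k$ vertices is at most
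$$\binom Mk k^{k-2}p^{k-1}(1-p)^{k(M-k)}\leq eMe^{-x/2}\left(exe^{-x/2}\right)^{k-1}.$$
If $x\geq8$ then $exe^{-x/2}\leq1/2$, and these terms sum to at most $2eMe^{-x/2}$. At most one component has more than $M/2$ vertices. If $x<8$ we use the trivial bound $M$. In both cases the expected number of components is at most $1+e^4Me^{-Mp/2}$.

For fixed $M$, the probability that $L_v$ has $M$ vertices is $\binom{v-1}{M}p^M(1-p)^{v-1-M}$, and the sum of these probabilities over $v$ is at most $1/p$. Hence the expected number of edges of $H$ is at most
$$n+\frac{e^4}{p}\sum_{M\geq0}Me^{-Mp/2}=n+\frac{e^4}{4p\sinh^2(p/4)}\leq n+4e^4p^{-3}\leq n+220\,p^{-3}.$$
\eproof

Together with Markov's inequality, this gives the following.

\begin{cor}\label{exponent}
(a) If $0\leq\alpha\leq1/2$ and $p=n^{-\alpha}$, then whp $\wsat(G,K_3)=n^{\max\{1,3\alpha\}+o(1)}$.\\[1mm]
(b) If $n^{-1/2}\leq p\leq(10^7n\log n)^{-1/3}$, then whp no spanning tree is weakly $K_3$-saturated in $G$. \eproofstate
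\end{cor}

For larger cliques we need the formula quoted in the introduction, see \cite{K}.

\begin{lemma}\label{kalai}
For $d\geq1$ and $n\geq d+2$ we have $\wsat(K_n,K_{d+2})=dn-\binom{d+1}{2}$. \eproofstate
\end{lemma}

\begin{theorem}\label{cliques}
For each $s\geq4$ there are constants $c,C>0$ such that $G=G(n,p)$ satisfies the following.\\[1mm]
(a) If $p\geq C(\log n/n)^{1/s}$, then whp $\wsat(G,K_s)=\wsat(K_n,K_s)$.\\[1mm]
(b) If $n^{-1/2}\leq p\leq cn^{-1/(s-1)}$, then whp $\wsat(G,K_s)\geq n^{1+1/(2s-2)}/(10\log n)$.
\end{theorem}
\bproof Put $d=s-2$.

We first prove (a). Here $np^{d+2}\geq C^s\log n$. For large $C$, Chernoff's bound and a union bound show that whp $|N(Y)|\geq np^{|Y|}/2$ for all $Y\subseteq V$ with $|Y|\leq d+2$. Fix $Y$ with $|Y|\leq d+1$ and condition on $N(Y)$, assuming that its size $M$ is at least $np^{d+1}/2$. Then $G[N(Y)]$ is distributed as $G(M,p)$, so it is disconnected with probability at most
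$$\sum_{k\geq1}n^ke^{-pkM/2}\leq\sum_{k\geq1}n^{k(1-C^s/4)}=o(n^{-d-1}).$$
Thus whp $G$ satisfies the hypotheses of Theorem \ref{sufficient}, and so $\wsat(G,K_s)\leq dn-\binom{d+1}{2}$. Under these hypotheses any two vertices have a copy of $K_d$ among their common neighbours. Hence a subgraph which is weakly $K_s$-saturated in $G$ is also weakly $K_s$-saturated in $K_n$. Lemma \ref{kalai} now gives (a).

We next prove (b). Put $k=\lfloor n^{1/(2d+2)}\rfloor$, $A=4d+4$ and $L=2^{2A}$. Choose $c$ so that $c^{d+1}\leq4^{-(L+1)}e^{-2}$. Since $kp\leq n^{-1/(2d+2)}$, the probability that, for some $j\leq k$, a set of $j$ vertices induces at least $Aj$ edges is at most
$$\sum_{j\geq1}n^j(kp)^{Aj}\leq\sum_{j\geq1}n^{-j}=o(1).$$
So whp every subgraph with at most $k$ vertices is $2A$-degenerate, and hence contains at most $Lk$ copies of $K_d$. Also, whp all degrees of $G$ are at least $k$.

Suppose that $G$ has these properties, and that some weakly $K_s$-saturated subgraph $H$ has a vertex $v$ of degree $r\leq k/(4\log n)$. We grow a set $R\subseteq N_G(v)$, starting with $R=N_H(v)$. We keep a list of the copies of $K_d$ in $G[R]$, in order of appearance with ties broken lexicographically, and a pointer to the first member $T$ of the list. If $N(T+v)\sm R$ is non-empty we {\em add} its least vertex to $R$. Otherwise we {\em advance} the pointer, and $T$ becomes the next member of the list. If the list is exhausted then $R$ is $d$-closed in $G[N_G(v)]$. By Lemma \ref{necessary}, this cannot happen before $|R|=k$, and we stop at that point.

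The run is described by $v$, the initial set $R$, the sequence $w_1,\ldots,w_{k-r}$ of added vertices, and a word of length at most $(L+1)k$ in the letters `add' and `advance'. Fix such a description. The clique $T$ used for $w_i$ is determined by the word and by the edges of $G$ on $N_H(v)\cup\{w_1,\ldots,w_{i-1}\}$. Conditionally on these edges and on the edges from this set to $v$, the vertex $w_i$ lies in $N(T+v)$ with probability $p^{d+1}$. Hence the description occurs with probability at most $p^{(d+1)(k-r)}$. Since $np^{d+1}\leq c^{d+1}$ and $k-r\geq k/2$, the probability that any description occurs is at most
$$\sum_{0\leq r\leq k/(4\log n)}n^{r+1}\,2^{(L+1)k+1}\,(np^{d+1})^{k-r}\leq2kn\,e^{-3k/4}=o(1).$$
Thus whp every weakly $K_s$-saturated subgraph of $G$ has minimum degree greater than $k/(4\log n)$, and (b) follows.
\eproof

\section{Closing remarks}

1. The logarithm in Theorem \ref{triangles}(a) comes from the union bound over $H$ in Lemma \ref{random}(c). We expect that $\wsat(G(n,p),K_3)$ has order $n+p^{-3}$ for all $p\geq n^{-1/2}$. This would show that the threshold for $s=3$ is $\Theta(n^{-1/3})$.

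\medskip\noindent
2. The proof of Theorem \ref{triangles}(a) gives more than was stated. Suppose that $n^{-1/2}\leq p\leq(10^7n\log n)^{-1/3}$. Then whp, whichever $10^{-7}p^{-3}/\log n$ edges of $G$ we start from, fewer than $\lceil p^{-2}/300\rceil$ vertices ever reach degree $1/(300p)$. When $np^2\to\infty$, it follows that only a vanishing fraction of the edges of $G$ can be recovered.

\medskip\noindent
3. For $s\geq4$ the exponent of the threshold remains open, and by Theorem \ref{cliques} it lies between $1/s$ and $1/(s-1)$. The first of these is the correct value when $s=3$. The rigidity argument of \cite{K} cannot decide the question, since the rank of $G$ in the $d$-dimensional rigidity matroid never exceeds $dn-\binom{d+1}{2}$. To extend our argument one would need an analogue of Lemma \ref{hinge} for the cover by common neighbourhoods of copies of $K_d$, in which hinges of all sizes up to $d$ are counted together, as they are in \cite{GJ}.

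\end{document}
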